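\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert_1}
\newcommand{\NL}{\operatorname{NL}}

\begin{document}

\title[The non-Lefschetz locus: a short proof]{A Short Proof of the Taxicab
Description of the Non-Lefschetz Locus of Monomial Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

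\begin{abstract}
The monomial complete intersections that fail the weak Lefschetz property in
characteristic $p$ were classified in 2026 by Kyomuhangi, Marangone, Raicu, and
Reed and, independently, by LaClair, who showed that their exponent vectors fill
out a union of taxicab balls. We give a short, self-contained proof of LaClair's
theorem. Failure is detected by an integer-valued function of the exponent vector
that is Lipschitz and scales under Frobenius. A $2\times 2$ Wronskian shows that,
from any vector where this function is positive, it rises with slope one to a
vector divisible by $p$. The theorem then follows by induction.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ of characteristic $p>0$ and an integer $n\geq 3$. A vector
$\bc\in\Z_{\geq1}^n$ determines the graded algebra
\[
  A_\bc:=\K[x_1,\ldots,x_n]/(x_1^{c_1},\ldots,x_n^{c_n}),
\]
whose socle degree is $\sigma(\bc):=\sum_i(c_i-1)$. This algebra has the
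\emph{weak Lefschetz property} (WLP) when some linear form multiplies each
$[A_\bc]_{d-1}$ into $[A_\bc]_d$ injectively or surjectively. In characteristic
zero such a form always exists, by theorems of Stanley \cite{Sta80} and Watanabe
\cite{Wat87}.

In characteristic $p$ the answer depends on $\bc$. Li and Zanello \cite{LZ10}
treated three variables, and further families were settled in
\cite{BK11,Coo12,KV14,Vra15,LN19}. Two solutions of the general problem appeared
in 2026. Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR26b} derived a numerical
criterion from their computation of cohomology characters on the incidence
correspondence \cite{KMRR24,KMRR26a}. LaClair \cite{LaC26} found an equivalent
geometric criterion. His proof, the shorter of the two, rests on a theorem of those
authors about Jordan blocks \cite[Proposition 3.3]{KMRR26a} and on a strict
unimodality criterion of Dhand \cite{Dha14}.

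The purpose of this paper is to prove LaClair's theorem more simply, and without
quoting either result. We keep his notation. Thus $\NL(n,p)$ consists of the
$\bc\in\Z_{\geq2}^n$ such that $A_\bc$ does not have the WLP, $\norm{\cdot}$ is
the taxicab norm, $\one:=(1,\ldots,1)$, and
\begin{align*}
  \Gamma_n&:=\{\bb\in\Z_{\geq0}^n:\norm{\bb}\text{ is even and }
      2b_i\leq\norm{\bb}\text{ for all }i\},\\
  B_r^+(\ba)&:=\{\bu\in\Z_{\geq1}^n:\norm{\bu-\ba}\leq r\},\\
  r_q&:=(n-2)(q-1)-1.
\end{align*}

\begin{theoremx}[LaClair \cite{LaC26}]\label{thm:A}
For every $n\geq3$ and every prime $p$,
\[
  \NL(n,p)=\Z_{\geq2}^n\cap\bigcup_{e\geq1}\bigcup_{\bb\in\Gamma_n}
  \bigl(B^+_{r_{p^e}}(p^e\one)+p^e\bb\bigr).
\]
\end{theoremx}

Our proof follows a single function of $\bc$. Let $L:=x_1+\cdots+x_n$, let
$t(\bc)$ be the largest degree in which $A_\bc/LA_\bc$ is nonzero, and set
\[
  \Delta(\bc):=2t(\bc)-\sigma(\bc).
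\]
The WLP fails exactly when $\Delta(\bc)\geq1$. We compare $\Delta$ with the
functions
\[
  D_{q,\bb}(\bc):=(n-2)(q-1)-\norm{\bc-q(\one+\bb)},
\]
which measure how deep $\bc$ lies in the balls of Theorem \ref{thm:A}. The two
inclusions come from the two inequalities in the following formula.

\begin{theoremx}\label{thm:B}
For every $\bc\in\Z_{\geq1}^n$,
\[
  \Delta(\bc)=\max\{D_{q,\bb}(\bc): q=p^e,\ e\geq0,\ \bb\in\Gamma_n\}.
\]
\end{theoremx}

For the forward inclusion, we note that $\Delta$ is $1$-Lipschitz, that it scales
under Frobenius, and that it is nonnegative on $\one+\Gamma_n$. For the reverse
inclusion, we start where $\Delta$ is positive, walk uphill until every exponent is
a multiple of $p$, divide by $p$, and repeat. In \cite{LaC26} one instead restricts
a Jordan block to the action of $L^q$, locates it in an auxiliary complete
intersection by the Krull--Schmidt theorem, and tracks residues and degrees through
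a series of lemmas. Here the triangle inequality does that work. From the
literature we need only the standard reformulation of the WLP in Lemma
\ref{lem:wlp}.

The method is modeled on the theory of syzygy gaps. If $n=3$ and the $c_i$ satisfy
the triangle inequalities, then $\Delta(\bc)+1$ is the syzygy gap of
$x^{c_1},y^{c_2},(x+y)^{c_3}$, and Theorem \ref{thm:B} is a form of Han's theorem
\cite{Han91}. The Lipschitz and scaling properties and the study of local maxima
are familiar in that setting \cite{Han91,Mon06,Tei12}. Monsky \cite{Mon06} reproved
Han's theorem using Mason's theorem, and our Wronskian is the one from the usual
proof of Mason's theorem. We use it to give a direct proof of the result on Jordan
blocks mentioned above (Lemma \ref{lem:center}). The passage from two variables to
$n$ variables by tensoring blocks follows \cite{HM93,KMRR26a}, and an induction
removing one factor of $p$ at a time is carried out for cohomology characters in
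\cite[Section 3]{KMRR26b}. For general $n$, the value of $t(\bc)$ is implicit in the
character formulas of \cite{KMRR26a}, and the dual problem of relations of least
degree is studied in \cite{Vra15}.

Section \ref{sec:results} collects the basic properties of $\Delta$ and then proves
the two inclusions.

\section{Results}\label{sec:results}

Throughout, $q$ denotes a power of $p$, possibly $1$, and exponents equal to $1$ are
allowed. Directly from the definitions,
\begin{equation}\label{eq:ball}
  \bc\in B^+_{r_q}(q\one)+q\bb\iff
  D_{q,\bb}(\bc)\geq1\ \text{ and }\ qb_i<c_i\text{ for all }i.
\end{equation}
Recall that the Hilbert function of $A_\bc$ is symmetric and unimodal, and that
multiplication into the socle is a perfect pairing on $A_\bc$ for which $L$ is
self-adjoint.

\begin{lemma}\label{lem:wlp}
The algebra $A_\bc$ fails the WLP if and only if $\Delta(\bc)\geq1$.
\end{lemma}

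\begin{proof}
Over any field, an Artinian quotient by a monomial ideal has the WLP if and only if
multiplication by $L$ has maximal rank in every degree
\cite[Proposition 4.3]{LN19}. Write $\sigma=\sigma(\bc)$. For $d>\sigma/2$, the map
$L\colon[A_\bc]_{d-1}\to[A_\bc]_d$ has maximal rank exactly when it is surjective,
by unimodality. The maps with $d\leq\sigma/2$ are duals of maps with $d>\sigma/2$.
So the WLP holds if and only if $t(\bc)\leq\sigma/2$.
\end{proof}

\begin{lemma}\label{lem:frob}
We have $\Delta(q\bc)=q\Delta(\bc)+(n-2)(q-1)$.
\end{lemma}

\begin{proof}
Identify $\K[x_1,\ldots,x_n]/(L)$ with $R:=\K[x_1,\ldots,x_{n-1}]$. The subring
$R':=\K[x_1^q,\ldots,x_{n-1}^q]$ contains $x_n^q=-(x_1^q+\cdots+x_{n-1}^q)$, and
$R'/(x_1^{qc_1},\ldots,x_n^{qc_n})$ is a copy of $A_\bc/LA_\bc$ with all degrees
multiplied by $q$. The monomials with all exponents less than $q$ form a basis of
$R$ over $R'$. Hence $t(q\bc)=qt(\bc)+(n-1)(q-1)$. Now use
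$\sigma(q\bc)=q\sigma(\bc)+n(q-1)$.
\end{proof}

Let $A$ be a monomial complete intersection in any positive number of variables,
with socle degree $\sigma$, and let $L$ be the sum of its variables. The graded
Jordan form of $L$ writes $A$ as a direct sum of \emph{blocks}, each having a basis
$w,Lw,\ldots,L^{r-1}w$ with $w$ homogeneous and $L^rw=0$. If $\deg w=j$, we say that
the block has \emph{length} $r$ and \emph{offset}
\[
  s:=j+(j+r-1)-\sigma.
\]
Thus $s=0$ means that the degrees of the block are centered at $\sigma/2$. The list
of pairs $(r,s)$ does not depend on the decomposition. Passing to the dual basis
shows that whenever $(r,s)$ is on the list, so is $(r,-s)$.

\begin{lemma}\label{lem:tent}
Fix $i$, and let $\bc'$ be $\bc$ with its $i$-th entry deleted. Then
$t(\bc)\leq\sigma(\bc')$, and
\begin{equation}\label{eq:tent}
  \Delta(\bc)=\max_{(r,s)}\bigl(s-|c_i-r|\bigr),
\end{equation}
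where $(r,s)$ runs over the lengths and offsets of the blocks of $A_{\bc'}$. In
particular, $|\Delta(\ba)-\Delta(\bc)|\leq\norm{\ba-\bc}$ for all
$\ba,\bc\in\Z_{\geq1}^n$.
\end{lemma}

\begin{proof}
Eliminating $x_i$ gives $A_\bc/LA_\bc\cong A_{\bc'}/(L')^{c_i}A_{\bc'}$, where $L'$
is the sum of the other variables. So $t(\bc)\leq\sigma(\bc')$. In this quotient, a
block of length $r$ starting in degree $j$ survives up to degree
$j+\min(r,c_i)-1$. Since $2\min(r,c_i)=r+c_i-|c_i-r|$ and
$\sigma(\bc)=\sigma(\bc')+c_i-1$, we have
\[
  2\bigl(j+\min(r,c_i)-1\bigr)-\sigma(\bc)=s-|c_i-r|,
\]
which proves \eqref{eq:tent}. The blocks of $A_{\bc'}$ do not depend on $c_i$, so
$\Delta$ is $1$-Lipschitz in each coordinate.
\end{proof}

\begin{ex}
Take $p=2$ and $\bc=(3,3,3,3,3)$. Since $\Delta(\one)=0$, Lemma \ref{lem:frob} gives
$\Delta(4\cdot\one)=9$. The vector $\bc$ is at distance $5$ from $4\cdot\one$, so
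$\Delta(\bc)\geq4$ by Lemma \ref{lem:tent}, and the WLP fails. No $D_{q,\bb}(\bc)$
exceeds $4$, so Theorem \ref{thm:B} says that $\Delta(\bc)=4$ and $t(\bc)=7$.
\end{ex}

\subsection{Forward Inclusion}

It remains to estimate $\Delta$ on $\one+\Gamma_n$. The pairing of indices used for
this also appears in \cite[Lemma 2.1]{LaC26} and \cite[Lemma 2.1]{KMRR26b}.

\begin{lemma}\label{lem:gamma}
If $\bb\in\Gamma_n$, then $\Delta(\one+\bb)\geq0$.
\end{lemma}

\begin{proof}
Write $\norm{\bb}=2d$. We must show that
$L\colon[A_{\one+\bb}]_{d-1}\to[A_{\one+\bb}]_d$ is not surjective. Its matrix in the
monomial bases is the reduction of an integer matrix, whose rank can only drop
modulo $p$. So it is enough to prove the same statement over $\Q$.

Let $i_1\leq\cdots\leq i_{2d}$ be the sequence in which each index $i$ occurs $b_i$
times. Since every $b_i\leq d$, we have $i_k\neq i_{k+d}$. Therefore
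\[
  F:=\prod_{k=1}^d(X_{i_k}-X_{i_{k+d}})\in\Q[X_1,\ldots,X_n]
\]
is a nonzero form of degree $d$, and it has degree $b_i$ in $X_i$. Let $x_i$ act as
$\partial/\partial X_i$. Then $F$ is killed by $L$ and by every $x_i^{b_i+1}$, but
not by every monomial of degree $d$. Hence the ideal
$(L,x_1^{b_1+1},\ldots,x_n^{b_n+1})$ does not contain all forms of degree $d$.
\end{proof}

\begin{proof}[Proof of the forward inclusion in Theorem \ref{thm:A}]
For all $\bc\in\Z_{\geq1}^n$, all $q$, and all $\bb\in\Gamma_n$, Lemmas
\ref{lem:tent}, \ref{lem:frob}, and \ref{lem:gamma} give
\begin{equation}\label{eq:lower}
  \Delta(\bc)\geq\Delta\bigl(q(\one+\bb)\bigr)-\norm{\bc-q(\one+\bb)}
  \geq D_{q,\bb}(\bc).
\end{equation}
If $\bc\in B^+_{r_q}(q\one)+q\bb$, then $\Delta(\bc)\geq1$ by \eqref{eq:ball}, and
$A_\bc$ fails the WLP by Lemma \ref{lem:wlp}.
\end{proof}

\subsection{Reverse Inclusion}

Formula \eqref{eq:tent} shows that, along a coordinate line, the peaks of $\Delta$
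sit at the lengths of blocks, and their heights are the offsets. We show that peaks
of positive height sit only at multiples of $p$, beginning with two variables.

\begin{lemma}\label{lem:wronskian}
Suppose that $A=\K[x,y]/(x^a,y^b)$ has a block of length $r$ and offset $s$, and
that $p\nmid r$. Then $s=0$ and $p\nmid a$.
\end{lemma}

\begin{proof}
Put $L=x+y$, and let $w\in\K[x,y]$ be a form of degree $j$ whose class generates the
block. There are forms $U,V$ of degree $j+r$ such that
\[
  L^rw=U+V,\qquad x^a\mid U,\qquad y^b\mid V.
\]
We have $L\nmid w$, because the generator of a block is not in $LA$. We also have
$L\nmid U$. Otherwise $L$ would divide $V$ as well, and dividing the equation by $L$
would give $L^{r-1}w=0$ in $A$.

Writing a prime for $\partial/\partial x$, form the Wronskian
\[
  W:=UV'-U'V=U(L^rw)'-U'L^rw=L^{r-1}\bigl(rUw+L(Uw'-U'w)\bigr).
\]
Since $L\nmid rUw$, the last expression is nonzero and divisible by $L^{r-1}$. The
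first expression is divisible by $x^{a-1}$ and by $y^b$. These three divisors are
pairwise coprime, so
\[
  2(j+r)-1=\deg W\geq(a-1)+b+(r-1).
\]
This says that $s\geq0$. If $p\mid a$, then $x^a$ divides $U'$ and hence $W$, and the
same count gives $s\geq1$. But $A$ also has a block of length $r$ and offset $-s$,
for which we obtain $-s\geq0$. Therefore $s=0$ and $p\nmid a$.
\end{proof}

The next statement is due to Kyomuhangi, Marangone, Raicu, and Reed
\cite[Proposition 5.4]{KMRR24}, \cite[Proposition 3.3]{KMRR26a}.

\begin{lemma}\label{lem:center}
In a monomial complete intersection, every block of length prime to $p$ has
offset $0$.
\end{lemma}

\begin{proof}
We use induction on the number of variables, the case of one variable being clear.
Write the algebra as $A'\otimes_\K\K[y]/(y^b)$, and split $A'$ into blocks. A block
of $A'$ of length $a$ and offset $s_1$ contributes a direct summand that is a shifted
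copy of $\K[x,y]/(x^a,y^b)$, on which $L$ acts as $x+y$. A block of
$\K[x,y]/(x^a,y^b)$ of length $r$ and offset $s_2$ then becomes a block of the whole
algebra of length $r$ and offset $s_1+s_2$. If $p\nmid r$, Lemma
\ref{lem:wronskian} gives $s_2=0$ and $p\nmid a$, and so $s_1=0$ by induction.
\end{proof}

\begin{lemma}\label{lem:climb}
If $\Delta(\bc)>0$, then there is $\ba\in\Z_{\geq1}^n$ such that $|c_i-pa_i|<p$ for
all $i$ and
\[
  \Delta(p\ba)\geq\Delta(\bc)+\norm{\bc-p\ba}.
\]
\end{lemma}

\begin{proof}
Suppose that $p\nmid c_i$, and choose $(r,s)$ attaining the maximum in
\eqref{eq:tent}. Then $s\geq\Delta(\bc)>0$, so $p\mid r$ by Lemma \ref{lem:center}.
Move $c_i$ toward $r$ until it first becomes a multiple of $p$. It moves a distance
$m<p$ and does not pass $r$, so it stays positive and $s-|c_i-r|$ grows by $m$. By
\eqref{eq:tent}, $\Delta$ grows by at least $m$. As $\Delta$ remains positive, we may
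treat all the coordinates in this way, one after another.
\end{proof}

We can now bound $\Delta$ from above. The first case of the proof plays the part of
the final adjustment in \cite[Section 2.2]{LaC26}.

\begin{prop}\label{prop:upper}
For every $\bc\in\Z_{\geq1}^n$ there are a power $q\geq1$ of $p$ and a vector
$\bb\in\Gamma_n$ such that $\Delta(\bc)\leq D_{q,\bb}(\bc)$ and $qb_i<c_i$ for
all $i$.
\end{prop}

\begin{proof}
We use induction on $\norm{\bc}$.

\underline{Case 1.} Suppose that $\Delta(\bc)\leq0$. Put $t=t(\bc)$ and
$u_i=c_i-1$. We claim that $\sum_i\min(u_i,t)\geq2t$. If no $u_i$ exceeds $t$, this
is the hypothesis. If $u_k>t$, then the $k$-th term is $t$, and the other terms add
up to at least $t$ because $\sum_{i\neq k}u_i\geq t$ by Lemma \ref{lem:tent}. We may
therefore choose integers $0\leq b_i\leq\min(u_i,t)$ with sum $2t$. Then
$\bb\in\Gamma_n$, each $b_i<c_i$, and $D_{1,\bb}(\bc)=2t-\sigma(\bc)=\Delta(\bc)$.

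\underline{Case 2.} Suppose that $\Delta(\bc)>0$, so that $\bc\neq\one$. Take $\ba$
from Lemma \ref{lem:climb}. Since $a_i\leq\lceil c_i/p\rceil$, we have
$\norm{\ba}<\norm{\bc}$. Let $(q,\bb)$ be the pair that the induction provides for
$\ba$. Then $pqb_i\leq p(a_i-1)<c_i$. By Lemmas \ref{lem:climb} and \ref{lem:frob},
the choice of $(q,\bb)$, and the triangle inequality,
\begin{align*}
  \Delta(\bc)
  &\leq p\Delta(\ba)+(n-2)(p-1)-\norm{\bc-p\ba}\\
  &\leq(n-2)(pq-1)-\norm{p\ba-pq(\one+\bb)}-\norm{\bc-p\ba}\\
  &\leq D_{pq,\bb}(\bc).
\end{align*}
So the pair $(pq,\bb)$ works for $\bc$.
\end{proof}

Proposition \ref{prop:upper} and inequality \eqref{eq:lower} together prove Theorem
\ref{thm:B}.

\begin{proof}[Proof of the reverse inclusion in Theorem \ref{thm:A}]
Let $\bc\in\NL(n,p)$, and take $(q,\bb)$ from Proposition \ref{prop:upper}. By Lemma
\ref{lem:wlp}, $D_{q,\bb}(\bc)\geq\Delta(\bc)\geq1$. Since $D_{1,\bb}$ is never
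positive, $q=p^e$ with $e\geq1$. Finally, $qb_i<c_i$ for all $i$, so \eqref{eq:ball}
places $\bc$ in $B^+_{r_q}(q\one)+q\bb$.
\end{proof}

\end{document}
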